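\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
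\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}

\title[Normal singular Hida families]{Normal singular Hida families and non-principal characteristic ideals over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq\Q$ be a totally real field and $p$ an odd prime. We describe Hida's nearly ordinary Hecke algebra at every weight one point whose adjoint representation stays irreducible after induction to $\Q$. No regularity is assumed at $p$. The tangent cone is a generic linear section of a product of Segre cones and affine spaces. The local ring is normal and Cohen--Macaulay, and it is not Gorenstein as soon as the Galois representation is scalar at a prime above $p$. We deduce that the Selmer group of the Hida deformation is cotorsion and that, in the scalar case, its characteristic ideal is not principal. The proofs use the algebraic independence of $p$-adic logarithms, a proof of which was announced in December 2026.
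\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ochiai and Shimomoto \cite{OS} extended the Euler system bound from power series rings to Cohen--Macaulay normal domains. Over such a ring a characteristic ideal is reflexive but need not be principal. The main conjecture for Hida deformations nevertheless predicts that the characteristic ideal of the Selmer group is generated by one element, a $p$-adic $L$-function. At the end of \cite{OS}, the authors ask for a branch of the nearly ordinary Hecke algebra that is normal and not regular, and they raise the same problem for Hilbert modular forms.

We show that normal singular local rings occur at classical points of the Hecke algebra over every totally real field $F\neq\Q$ and for every odd $p$, and we compute their invariants. At these points the characteristic ideal of the Selmer group is not principal. So no element of the Hecke algebra can generate it.

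We fix an embedding $\overline{\Q}\subset\overline{\Q}_p$ and normalize the logarithm by $\log_pp=0$. The following result is used as a black box.

\begin{theorem}[Algebraic independence of $p$-adic logarithms]\label{AI}
Let $\alpha_1,\dots,\alpha_n\in\overline{\Q}^\times$. If $\log_p\alpha_1,\dots,\log_p\alpha_n$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{theorem}

This is a special case of the $p$-adic Schanuel conjecture, whose proof was released in the preprint \cite{OAI}. We have not checked that proof. Theorem \ref{AI} enters only through Proposition \ref{generic}, and a reader who prefers may take it as a hypothesis of both main theorems.

\subsection{Main result on the Hecke algebra}
Let $F$ be totally real of degree $d\ge2$, and let $p$ be an odd prime. For a prime $v\mid p$ of $F$, put $d_v=[F_v:\Q_p]$, and let $G_v\supset I_v$ be the decomposition and inertia groups. Let $E$ be a sufficiently large finite extension of $\Q_p$ with ring of integers $\cO$. Let $\bH$ be Hida's nearly ordinary Hecke algebra for $GL_2$ over $F$, and let $\Lambda\subset\bH$ be the weight algebra (see \S~\ref{hida}).

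A \emph{weight one point} is an $\cO$-algebra map $x:\bH\to\cO$ whose Galois representation $\rho$ has finite image. Then $\rho|_{G_v}=\psi'_v\oplus\psi_v$ for each $v\mid p$, where $\psi_v$ is the character singled out by the Hecke operators at $v$. We call
$$
\Sigma=\{v\mid p~:~\psi_v'=\psi_v\}
$$
the set of \emph{irregular} primes. We impose one global condition.
\begin{enumerate}
\item[(\textbf{GEN}):] $\Ind_F^{\Q}(\ad^0\rho)$ is absolutely irreducible.
\end{enumerate}
Put $\fp=\ker x$. Let $(R,\fm)$ be the completion of $\bH_\fp$, and let $\widehat\Lambda$ be the completion of $\Lambda_{\fp\cap\Lambda}$.

\begin{maintheorem}\label{main1}
Let $x$ be a weight one point satisfying $(\mathbf{GEN})$, and put $e=\prod_{v\in\Sigma}(2d_v+2)$.
\begin{enumerate}
\item The rings $R$ and $\gr_\fm R$ are Cohen--Macaulay normal domains of dimension $d+1$. In particular, exactly one branch $\bI$ of $\bH$ passes through $x$, and $\bI_\fp$ is normal.
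\item The Hilbert series of $\gr_\fm R$ is
$$
(1-t)^{-(d+1)}\prod_{v\in\Sigma}\big(1+(2d_v+1)t\big),
$$
and the Cohen--Macaulay type of $R$ is $\prod_{v\in\Sigma}(2d_v+1)$. Thus $R$ is regular if $\Sigma=\emptyset$, and it is not Gorenstein otherwise.
\item $R$ is free of rank $e$ over $\widehat\Lambda$.
\item The locus in $\Spec R$ where the characters $\psi_v|_{I_v}$ do not deform is a reduced curve. Geometrically it has exactly $e$ branches, each \'etale over the weight line.
\end{enumerate}
\end{maintheorem}

The ring $\gr_\fm R$ is identified in Theorem \ref{structure}.

\subsection{Arithmetic applications}
The branch $\bI$ carries a free Galois module $\cT$ of rank two. Let $\Sel$ be the strict Greenberg Selmer group of $\cT^{\PD}(1)$ over $F$, where $\PD$ is the Pontryagin dual (see \S~\ref{selmer}). The cyclotomic variable is one of the $d+1$ variables of $\bI$.

\begin{maintheorem}\label{main2}
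Let $x$ be a weight one point satisfying $(\mathbf{GEN})$, with $\psi_v\ne1$ for all $v\mid p$. Then $\Sel^{\PD}$ is a finitely generated torsion $\bI$-module. The inverse of the reflexive ideal
$$
\Char_{\bI_\fp}\big((\Sel^{\PD})_\fp\big)
$$
needs exactly $\prod_{v\in\Sigma}(d_v+1)$ generators. If $\Sigma\neq\emptyset$, this characteristic ideal is therefore not principal.
\end{maintheorem}

For every $F$, $p$ and $\Sigma$ there are infinitely many weight one Hilbert newforms to which both theorems apply (Proposition \ref{existence}).

\subsection{Earlier work and scope}
For $F=\Q$, Bella\"iche and Dimitrov \cite{BD} proved smoothness at regular weight one points. We follow their plan of bounding the local ring from above by Galois cohomology and from below by Hida theory. Regular points over totally real fields were studied by Betina, Deo and Fit\'e \cite{Be,De,BDF}, partly under the $p$-adic Schanuel conjecture. Calegari and Mazur \cite{CM} used the general position of logarithms of units to study nearly ordinary deformations of Artin representations.

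Irregular points for $F=\Q$ were treated by Betina--Dimitrov \cite{BeD} and Betina--Maksoud--Pozzi \cite{BMP}. Under regulator hypotheses, four families cross there, so the local ring is not normal. Snowden \cite{Sn} showed that the local ordinary deformation ring of a trivial residual representation, with the quotient character adjoined, is normal and Cohen--Macaulay but not Gorenstein. The step taken here is to prove that global cohomology cuts the corresponding local cones in characteristic zero generically, so that a Bertini argument applies.

We do not prove a main conjecture. We also prove normality only at $\fp$, and not for the whole ring $\bI$. Main Theorem \ref{main2} does not contradict \cite[Conjecture 1.1]{OS}, which concerns $F=\Q$ and assumes that the ordinary filtration is a direct summand. It shows that the latter assumption cannot be dropped from the Hilbert modular analogue.

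\subsection{Outline of the paper}
The commutative algebra is collected in \S~\ref{bertini}. In \S~\ref{cohomology}, we prove that the global cohomology of an Artin representation is a generic subspace of its local cohomology. In \S~\ref{hida}, we state the facts needed from Hida theory and construct examples. Main Theorem \ref{main1} is proved in \S~\ref{proof1}, and Main Theorem \ref{main2} in \S~\ref{selmer}.

\section{Local Bertini theorem for generic linear sections}\label{bertini}

In this section, $k\subset E$ are fields of characteristic zero. A \emph{cone} is the spectrum of a standard graded algebra over a field, and $\cO(C)$ denotes the coordinate ring of a cone $C$.

\subsection{Segre cones}

\begin{lemma}\label{segre}
Let $n\ge2$. Let $A$ be the quotient of the polynomial ring over $k$ in the entries of a $2\times n$ matrix by the ideal of $2\times2$ minors. Let $\fq\subset A$ be generated by the two entries of the first column.
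\begin{enumerate}
\item $A$ is a Cohen--Macaulay normal domain of dimension $n+1$ and type $n-1$. Its Hilbert series is $(1+(n-1)t)/(1-t)^{n+1}$.
\item For $0\le j\le n-1$, the ideal $\fq^j$ is a maximal Cohen--Macaulay module with exactly $j+1$ minimal generators.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. The Segre embedding gives
$$
\fq^j\simeq\bigoplus_{i\in\Z}H^0\big(\PP^1\times\PP^{n-1},\cO(i+j,i)\big)\qquad(j\ge0).
$$
This module is generated by its part with $i=0$, which has dimension $j+1$. For $0\le j\le n-1$, the K\"unneth formula shows that $H^q(\cO(i+j,i))=0$ for all $i$ and $0<q<n$. This proves (2). Taking $j=0$, we see that $A$ is normal and Cohen--Macaulay with the stated Hilbert series. An Artinian reduction by linear forms has Hilbert series $1+(n-1)t$, so its socle has dimension $n-1$.
\end{proof}

\subsection{Generic linear sections}

\begin{definition}
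Let $N$ be a finite-dimensional $k$-vector space. A subspace $H\subset N_E=N\otimes_kE$ is \emph{generic over $k$} if the corresponding $E$-point of the Grassmannian $\Gr$ of $N$ lies over the generic point of the $k$-variety $\Gr$. We then write $k(H)\subset E$ for the image of the function field of $\Gr$.
\end{definition}

Fix a nonzero generic subspace $H\subset N_E$ of codimension $c$. For a $k$-scheme $U$ with a morphism to $N$, let $U_H\subset U_E$ be the inverse image of $H$.

\begin{lemma}\label{incidence}
Let $U$ be a $k$-scheme of finite type with a morphism $\pi:U\to N\setminus\{0\}$. If $U_H$ is nonempty, then $\dim U_H\le\dim U-c$. If $U$ is normal or smooth, then so is $U_H$.
\end{lemma}

\begin{proof}
The scheme $\{(u,H')\in U\times\Gr:\pi(u)\in H'\}$ is a Grassmann bundle over $U$ of relative dimension $\dim\Gr-c$. It is therefore normal or smooth when $U$ is. The scheme $U_H$ is obtained from its generic fibre over $\Gr$ by the field extension $k(H)\subset E$. In characteristic zero, this extension preserves both properties.
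\end{proof}

\begin{proposition}\label{section}
Let $C$ be a normal Cohen--Macaulay cone over $k$ with $\dim C-c\ge2$. Let $\pi:C\to N$ be given by linear forms whose only common zero is the vertex.
\begin{enumerate}
\item The $c$ linear equations of $H$ form a regular sequence in $\cO(C_E)$, and $\cO(C_H)$ is a Cohen--Macaulay normal domain of dimension $\dim C-c$.
\item Let $C'\subsetneq C$ be a closed subcone defined over $k$. Then $C_H\not\subset C'_E$. If $\dim C'\le c$, then $C'_H$ is supported at the vertex.
\end{enumerate}
\end{proposition}

\begin{proof}
Every component of $C_H$ has dimension at least $\dim C-c$. Lemma \ref{incidence}, applied to $C\setminus\{0\}$, gives the opposite inequality. So the equations form a regular sequence, and $C_H$ is Cohen--Macaulay. By the same lemma, $C_H$ is normal away from the vertex. The vertex has codimension at least two, so $C_H$ is normal by Serre's criterion. It is connected, hence integral.

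For (2), apply Lemma \ref{incidence} to $C'\setminus\{0\}$. This gives $\dim C'_H<\dim C_H$. If $\dim C'\le c$, then $C'_H\setminus\{0\}$ is finite and stable under scaling, so it is empty.
\end{proof}

\subsection{From the tangent cone to the local ring}

\begin{proposition}\label{lift}
Let $A$ be a standard graded Cohen--Macaulay $E$-algebra, and let $B$ be its completion at the vertex. Let $B\to R$ be a surjection onto a local ring. Suppose that $l_1,\dots,l_c\in A_1$ is a regular sequence that maps to zero in $\gr R$, and that $A/(l_1,\dots,l_c)$ is a normal domain of dimension $\dim R$. Then:
\begin{enumerate}
\item $\gr R\simeq A/(l_1,\dots,l_c)$;
\item the kernel of $B\to R$ is generated by a regular sequence;
\item $R$ is a Cohen--Macaulay normal domain of the same type as $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\fm_B^2\to\fm_R^2$ is onto, the kernel contains elements $f_i\equiv l_i\pmod{\fm_B^2}$. We obtain surjections
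$$
A/(l_1,\dots,l_c)\to\gr\big(B/(f_1,\dots,f_c)\big)\to\gr R.
$$
The first ring is a domain and has the same dimension as the last, so both maps are isomorphisms. Hence $R=B/(f_1,\dots,f_c)$. As $B$ is Cohen--Macaulay and $\dim R=\dim B-c$, the $f_i$ form a regular sequence. Thus $R$ is Cohen--Macaulay and has the type of $B$. Finally, a Noetherian local ring is a normal domain when its associated graded ring is one \cite[\S4.5]{BH}.
\end{proof}

\section{Galois cohomology of Artin representations}\label{cohomology}

From now on, $E\subset\overline{\Q}_p$ is a sufficiently large finite extension of $\Q_p$, and $k=E\cap\overline{\Q}$. Cohomology and homomorphisms of topological groups are continuous.

\subsection{A rational structure on local cohomology}
Let $K$ be a number field, and let $W$ be a representation of $G_K$ over $k$ with finite image. Choose a finite Galois extension $L/\Q$ containing $K$ such that $G_L$ acts trivially on $W$. We assume $L\subset E$, and put $G=\Gal(L/\Q)$ and $\Delta=\Gal(L/K)$.

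Write $L_p=L\otimes\Q_p$. Each $\tau\in G$ induces a map $L_p\to E$. The space $\Hom(L_p^\times,E)$ has a basis consisting of the functions
$$
\log_p\circ\,\tau\quad(\tau\in G),\qquad\qquad \ord_w\quad(w\mid p).
$$
Let $X=X_{\log}\oplus X_{\ord}$ be their $k$-span, and put
$$
N(W)=(X\otimes_kW)^\Delta=N_{\log}\oplus N_{\ord}.
$$
Local class field theory and Shapiro's lemma identify $N(W)_E$ with $\bigoplus_{v\mid p}H^1(G_v,W_E)$.

The space $X$ is also the direct sum of subspaces $X_w\subset\Hom(L_w^\times,E)$. So each $H^1(G_v,W_E)$ receives the $k$-structure
$$
N_v(W)=(X_w\otimes_kW)^{\Delta_w}\qquad(w\mid v).
$$
This structure is functorial for $k$-linear maps of $\Delta_w$-modules.

\subsection{Global cohomology is generic}
Let $S$ be a finite set of places of $K$ containing the places above $p\infty$ and those where $W$ ramifies. A homomorphism $G_L\to E$ is unramified outside $p$, so $H^1(G_{K,S},W_E)=H^1(G_K,W_E)$. Denote this group by $H(W)$. For a representation $\sigma$ of $G_\Q$, let $d^\pm(\sigma)$ be the dimensions of the $\pm1$-eigenspaces of complex conjugation.

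\begin{proposition}\label{generic}
Suppose that $\sigma=\Ind_K^\Q W$ is absolutely irreducible and nontrivial.
\begin{enumerate}
\item Localization identifies $H(W)$ with a subspace of $N(W)_E$ of dimension $d^-(\sigma)$ that is generic over $k$. Moreover, $H^2(G_{K,S},W_E)=0$.
\item Let $W'$ be a second such representation with $\Ind_K^\Q W'\not\simeq\sigma$. Then $H(W')$ is generic over $k(H(W))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U=\cO_L[1/p]^\times\otimes k$ and $U_0=\cO_L^\times\otimes k$. By class field theory and the finiteness of the class number, $\Hom(G_L,E)$ is the subspace of $\Hom(L_p^\times,E)$ that kills $\cO_L[1/p]^\times$. An element $\xi\in N(W)_E$ defines a $\Delta$-equivariant map $U\to W_E$, and $\xi\in H(W)$ if and only if this map is zero. Thus $H(W)$ is the annihilator of $M=\Hom_\Delta(W,U)$ under the pairing
$$
\langle\xi,m\rangle=\tr(\xi\circ m).
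$$
We compute the matrix of this pairing.

The valuations identify $U/U_0$ with the dual of $X_{\ord}$. Hence $N_{\ord}$ kills $M_0=\Hom_\Delta(W,U_0)$, and it pairs perfectly with $M/M_0$, with values in $k$. By Dirichlet's unit theorem, $\dim M_0=d^+(\sigma)$.

The map $\sum_\tau(\log_p\circ\,\tau)\otimes w_\tau\mapsto\sum_\tau\tau\otimes w_\tau$ identifies $N_{\log}$ with $k[G]\otimes_{k[\Delta]}W=\sigma$. For $m\in M$, let $\widetilde m\in\Hom_G(\sigma,U)$ be the map given by Frobenius reciprocity. Extending $\log_p$ linearly to $U$, we have
$$
\langle\xi,m\rangle=\sum_\tau\log_p\big(\tau\,m(w_\tau)\big)=\log_p\widetilde m(\xi)\qquad(\xi\in N_{\log}).
$$
Since $\sigma$ is absolutely irreducible, evaluation identifies $\sigma\otimes_k\Hom_G(\sigma,U)$ with the $\sigma$-isotypic part of $U$. Since $\sigma$ is nontrivial, this part injects into the quotient $\overline U$ of $U$ by the line spanned by $p$.

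The kernel of $\log_p$ on $\cO_L[1/p]^\times\otimes\Q$ is spanned by $p$. By Theorem \ref{AI} and a linear change of variables, $k$-linearly independent elements of $\overline U$ have logarithms that are algebraically independent over $k$. So, as $\xi$ and $m$ run through bases of $N_{\log}$ and $M$, the numbers $\langle\xi,m\rangle$ are algebraically independent over $k$.

In suitable $k$-bases we therefore have
$$
H(W)=\{(\xi,\eta)\in (N_{\log})_E\oplus(N_{\ord})_E~:~A\xi=0,\ \eta=-A'\xi\},
$$
where $A$ has $d^+(\sigma)$ rows and the entries of $A$ and $A'$ are algebraically independent over $k$. This space has dimension $d^-(\sigma)$. Every subspace of that dimension that injects into $(N_{\log})_E$ is given by such equations for some pair of matrices. The rational map from pairs of matrices to the Grassmannian is thus dominant, and $H(W)$ is generic. The global Euler characteristic formula now gives $H^2(G_{K,S},W_E)=0$.

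For (2), use the same field $L$ for $W$ and $W'$. The two inductions have different isotypic parts in $\overline U$. So the entries of all four matrices are algebraically independent over $k$.
\end{proof}

We also record the well-known deduction of Leopoldt's conjecture.

\begin{corollary}\label{leopoldt}
For a totally real field $F$, the space $\Hom(G_F,E)$ is spanned by $\log_p\chi_{\cyc}$.
\end{corollary}

\begin{proof}
The representation $\Ind_F^\Q1$ is the sum of the trivial representation and nontrivial irreducible representations with $d^-=0$. Apply Proposition \ref{generic} to the latter, with $K=\Q$.
\end{proof}

\section{Hilbert modular forms and Hida theory}\label{hida}

\subsection{The nearly ordinary Hecke algebra}
Let $\fn$ be an ideal of $F$ prime to $p$, and let $S$ be the set of places dividing $\fn p\infty$. Inside the reduced quotient of Hida's universal nearly ordinary cuspidal Hecke algebra of tame level $\fn$, let $\bH$ be the closed $\cO$-subalgebra generated by the diamond operators and the Hecke operators away from $\fn$, including those at $p$. We use the following results of Hida \cite{H1,H2}, which extend those of Wiles \cite{Wi}.

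\begin{enumerate}
\item[(H1)] There are a continuous totally odd two-dimensional pseudo-character $\mathbf t:G_{F,S}\to\bH$, with determinant $\widetilde\delta$, and continuous characters $\widetilde\psi_v:G_v\to\bH^\times$ for $v\mid p$. Their values generate $\bH$ topologically over $\cO$.
\item[(H2)] Choose torsion-free open pro-$p$ subgroups $\Gamma_v\subset\cO_{F_v}^\times$ and $\Gamma_0\subset G_{F,S}^{\mathrm{ab}}$. Let $\Lambda=\cO[[\Gamma_0\times\prod_v\Gamma_v]]$ act through $\widetilde\delta$ and the $\widetilde\psi_v$. Then $\bH$ is finite and torsion-free over $\Lambda$.
\item[(H3)] Let $\bI$ be a \emph{branch}, that is, the quotient of $\bH$ by a minimal prime. Over an algebraic closure of the fraction field of $\bI$, the semisimple representation with trace $\mathbf t$ has a one-dimensional $G_v$-quotient with character $\widetilde\psi_v$.
\end{enumerate}

Fix a weight one point $x$ satisfying (\textbf{GEN}), and put $\psi_v=x\circ\widetilde\psi_v$. By Corollary \ref{leopoldt}, $\Lambda$ is a power series ring over $\cO$ in $d+1$ variables. The going-down theorem then gives
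\begin{equation}\label{dimR}
\dim R=d+1.
\end{equation}
Let $V$ be a model of $\rho$ over $k$, and let $W\subset\End(V)$ be the subspace of trace zero.

\begin{lemma}\label{irreducible}
The residual representation of $\rho$ and the representation $\Ind_F^\Q V$ are absolutely irreducible.
\end{lemma}

\begin{proof}
As $W$ is absolutely irreducible, the projective image of $\rho$ is $A_4$, $S_4$ or $A_5$. It contains a Klein four-group, and lifts of two generators of that group have commutator $-1$. Since $p$ is odd, their reductions cannot be triangularized simultaneously.

Let $\tau\in G_\Q\setminus G_F$ and $G'=G_F\cap\tau G_F\tau^{-1}$. Suppose that $\Hom_{G'}(V,V^\tau)\neq0$. Then $V$ and $V^\tau$ are either isomorphic on $G'$ or both reducible on $G'$. In the first case, $W\simeq W^\tau$ on $G'$. In the second, both $W$ and $W^\tau$ contain the trivial representation of $G'$. Either case contradicts (\textbf{GEN}) by Mackey's criterion. The same criterion now applies to $V$.
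\end{proof}

Replace $\bH$ by its local component containing $x$. By Lemma \ref{irreducible} and \cite{Ny,Ro}, $\mathbf t$ is the trace of a continuous representation $\widetilde\rho:G_{F,S}\to GL_2(\bH)$. Since $\bH$ is reduced, (H3) gives the following relation for each $v\mid p$:
\begin{equation}\label{minors}
\det(y,y')=0\quad\text{for all columns $y,y'$ of the matrices $\widetilde\rho(g)-\widetilde\psi_v(g)$, $g\in G_v$.}
\end{equation}
If $v\notin\Sigma$, one of these columns $y_v$ is nonzero modulo $\fp$. By \eqref{minors}, every other column is a multiple of $y_v$ over $R$. So $Ry_v$ is a $G_v$-stable direct summand of $R^2$, and $G_v$ acts on the quotient by $\widetilde\psi_v$. The reduction of $Ry_v$ is spanned by the $\psi'_v$-eigenline $\ell_v\subset V$.

\subsection{Existence of weight one points}

\begin{proposition}\label{existence}
Let $\Sigma$ be any set of primes of $F$ above $p$. There are infinitely many Hilbert newforms of parallel weight one, no two of them twists of each other, which give weight one points that satisfy $(\mathbf{GEN})$, have irregular set $\Sigma$, and have $\psi_v\neq1$ for all $v\mid p$.
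\end{proposition}

\begin{proof}
Choose an odd prime $l\ne p$ that splits completely in $F$, and let $\fl$ be a prime above it. By weak approximation and Krasner's lemma, there is a monic quartic polynomial over $F$ with the following local behaviour:
\begin{itemize}
\item it has no real root at any real place;
\item it splits completely at the primes of $\Sigma$, and at the primes above $l$ other than $\fl$;
\item it defines the unramified quartic extension at the other primes above $p$;
\item it defines the biquadratic extension at $\fl$;
\item Frobenius is a $4$-cycle at one auxiliary prime and a $3$-cycle at another.
\end{itemize}
Its Galois group is $S_4\subset PGL_2(\overline{\Q})$. By Tate's theorem, the resulting projective representation lifts to a representation $\rho$ with finite image. The first condition makes $\rho$ totally odd.

We check (\textbf{GEN}). The representation $W$ of $S_4$ is absolutely irreducible. Let $D$ be a decomposition group at $\fl$. It lies in every conjugate of $G_F$, because $l$ splits completely. It acts on $W$ through a non-cyclic group of rotations, so $W^D=0$. For $\tau\notin G_F$, it acts trivially on $W^\tau$, since $\tau^{-1}D\tau$ is a decomposition group at another prime above $l$. Mackey's criterion applies.

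At each $v\mid p$, the restriction of $\rho$ is a sum of two characters with unramified ratio. Finitely many local characters of finite order always come from a global character of finite order. After a twist, we may therefore assume that $\rho$ is unramified above $p$ and that no Frobenius eigenvalue there equals $1$.

By the Langlands--Tunnell theorem \cite{Tu}, $\rho$ comes from a Hilbert newform of parallel weight one. Any $p$-stabilization of this form is ordinary, so it lies in a Hida family by \cite[Theorem 3]{Wi}. This gives the required point of $\bH$. Varying $l$ gives infinitely many projective representations.
\end{proof}

\section{The Hecke algebra at a weight one point}\label{proof1}

\subsection{The local cones}
Put $N_v=N_v(W)$, $N=\bigoplus_{v\mid p}N_v$ and $H=H(W)$. Each complex conjugation has eigenvalues $1,-1,-1$ on $W$. By Proposition \ref{generic}, $H\subset N_E$ is generic of dimension $2d$. Let $c=\dim N-2d$.

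Write $X_v=N_v(k)$ for the $k$-structure on $\Hom(G_v,E)$. It has dimension $d_v+1$. Restriction to $I_v$ is the quotient by the $k$-rational line of unramified homomorphisms.

For each $v\mid p$ we define a cone $C_v$ over $k$, together with linear maps $\pi_v:C_v\to N_v$ and $\lambda_v:C_v\to X_v$.

\emph{The case $v\notin\Sigma$.} Let $W_v^+\subset W$ be the subspace of endomorphisms preserving $\ell_v$. Put $C_v=N_v(W_v^+)$. Let $\pi_v$ be the inclusion, and let $\lambda_v$ be induced by the action of $W_v^+$ on $V/\ell_v$. The map $\lambda_v$ is surjective. The subspace $C_v$ has codimension $\dim H^1(G_v,E(\psi_v/\psi'_v))=d_v$ in $N_v$.

\emph{The case $v\in\Sigma$.} Here $N_v=X_v\otimes W$ has dimension $3d_v+3$. Let $C_v$ be the cone of tensors of rank at most one in
$$
X_v\otimes\End(V)=V\otimes(V^*\otimes X_v).
$$
Its $E$-points are the homomorphisms $Y_v:G_v\to\End(V_E)$ whose values all have image in one line. It is the cone of Lemma \ref{segre} with $n=2d_v+2$, so $\dim C_v=2d_v+3$. Define $\pi_v$ and $\lambda_v$ by
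$$
\lambda_v=-\tfrac12\tr Y_v,\qquad Y_v=\pi_v(Y_v)-\lambda_v\cdot\mathrm{id}_V.
$$
A scalar matrix of rank at most one is zero, so $\pi_v$ vanishes only at the vertex.

In both cases $\dim C_v=\dim N_v-d_v$. Hence $C=\prod_vC_v$ is a normal Cohen--Macaulay cone of dimension $c+d$. Since $d\ge2$, Proposition \ref{section} applies to $\pi=(\pi_v)$. It shows that
$$
Z=C_H
$$
is an integral, normal, Cohen--Macaulay cone of dimension $d$. It is defined over $k(H)$.

\subsection{The tangent cone}
Regard $\Hom(G_F,E)$ as an affine line $\Aff^1$, by Corollary \ref{leopoldt}. Let $B$ be the completion of $\cO(C_E\times\Aff^1)$ at the vertex.

For $v\in\Sigma$, choose $g_{v,0},\dots,g_{v,d_v}\in G_v$ such that evaluation at these elements identifies $\Hom(G_v,E)$ with $E^{d_v+1}$. The entries of the matrices $Y_v(g_{v,i})$ are coordinates on $(C_v)_E$. Put
$$
\widetilde Y_{v,i}=\psi_v(g_{v,i})^{-1}\big(\widetilde\rho(g_{v,i})-\widetilde\psi_v(g_{v,i})\big)\in M_2(\fm).
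$$

\begin{theorem}\label{structure}
There is a surjection $B\to R$ that sends $Y_v(g_{v,i})$ to $\widetilde Y_{v,i}$. Its kernel is generated by a regular sequence, and it induces an isomorphism
$$
\cO(Z\times\Aff^1)\simeq\gr_\fm R.
$$
\end{theorem}

\begin{proof}
Let $\ft$ be the dual of $\fm/\fm^2$. A vector in $\ft$ is a map $R\to E[\epsilon]/(\epsilon^2)$. It sends
$$
\widetilde\rho\mapsto\big(1+\epsilon(a+b)\big)\rho,\qquad
\widetilde\psi_v\mapsto\big(1+\epsilon(a+\mu_v)\big)\psi_v,
$$
where $a\in\Hom(G_F,E)$, $b$ is a cocycle with values in $W_E$, and $\mu_v\in\Hom(G_v,E)$.

Let $v\notin\Sigma$. Conjugate so that the stable line $Ry_v$ becomes constant over $E[\epsilon]/(\epsilon^2)$. We see that the class $z_v$ of $b|_{G_v}$ lies in $(C_v)_E$ and that $\mu_v=\lambda_v(z_v)$.

For $v\in\Sigma$, put $z_v=b|_{G_v}-\mu_v\cdot\mathrm{id}_V\in\Hom(G_v,\End V_E)$. The tangent vector sends $\widetilde Y_{v,i}$ to $\epsilon z_v(g_{v,i})$.

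The assignment of $((z_v)_v,a)$ to a tangent vector is a linear map $\iota$ from $\ft$ to the ambient vector space of $C_E\times\Aff^1$. We claim that $\iota$ is injective. If a vector lies in its kernel, then $a=0$, every $\mu_v$ vanishes, and $b$ is locally trivial at $p$. By Proposition \ref{generic}, $b$ is a coboundary. So $\mathbf t$ and all $\widetilde\psi_v$ are constant along the vector, and the vector is zero by (H1).

The transpose of $\iota$ therefore maps the linear forms on $C_E\times\Aff^1$ onto $\fm/\fm^2$. We lift it to a map $B\to R$. On the factors with $v\in\Sigma$, send $Y_v(g_{v,i})$ to $\widetilde Y_{v,i}$; the defining minors map to zero by \eqref{minors}. The other factors are affine spaces, and there we choose arbitrary lifts of the coordinates. The map $B\to R$ is surjective because it is so on cotangent spaces.

For every tangent vector, the image of $(z_v)_v$ in $N_E$ is the localization of the global class $[b]\in H$. So the $c$ linear equations of $H$ map to zero in $\fm/\fm^2$. They form a regular sequence with quotient $\cO(Z\times\Aff^1)$, a normal domain of dimension $d+1$. By \eqref{dimR}, Proposition \ref{lift} applies.
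\end{proof}

\subsection{Proof of Main Theorem \ref{main1}}

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
By Theorem \ref{structure} and Proposition \ref{lift}, $R$ and $\gr_\fm R$ are Cohen--Macaulay normal domains. By faithful flatness, $\bH_\fp$ is a normal domain as well. Hilbert series and types are multiplicative under tensor products over $E$, so the formulas in (2) follow from Lemma \ref{segre}.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Consider the morphism
$$
\lambda_I=(\lambda_v|_{I_v})_v:C\to\Aff^d_k.
$$
For $v\in\Sigma$, the variety $C_v\setminus\{0\}$ is the complement of the zero section in the vector bundle over $\PP(V)$ whose fibre at $\ell$ is $X_v\otimes\Hom(V,\ell)$. On each fibre, $\lambda_v|_{I_v}$ is a linear surjection onto a space of dimension $d_v$. For $v\notin\Sigma$, it is such a surjection on $C_v$ itself. This has two consequences:
\begin{itemize}
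\item $\lambda_I^{-1}(0)$ has dimension $\dim C-d=c$;
\item $\lambda_I$ is smooth on the open set where $Y_v\neq0$ for all $v\in\Sigma$.
\end{itemize}

Write $\widehat\Lambda=E[[T_0,\dots,T_d]]$, where $T_i=\gamma_i/x(\gamma_i)-1$. Here $\gamma_0$ generates $\Gamma_0$, and $\gamma_1,\dots,\gamma_d$ is a union of bases of the $\Gamma_v$. In $\fm/\fm^2$, the class of $T_0$ is the linear form $2a(\gamma_0)$. For $\gamma_i\in\Gamma_v$, the class of $T_i$ is $(a+\lambda_v)(\gamma_i)$.

The common zero locus of these forms in $Z\times\Aff^1$ is $\lambda_I^{-1}(0)_H$. By Proposition \ref{section}(2), this is the vertex. So the forms are a system of parameters, hence a regular sequence, in $\gr_\fm R$. It follows that $R/(T_0,\dots,T_d)$ has length $e$, the value at $t=1$ of the numerator of the Hilbert series. Since $R$ is Cohen--Macaulay and finite over $\widehat\Lambda$, it is free of rank $e$.
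\end{proof}

\begin{proof}[Proof of \textup{(4)}]
The locus in question is the spectrum of $R'=R/(T_1,\dots,T_d)$. By the proof of (3), $\gr R'$ is the quotient of $\gr_\fm R$ by the initial forms of $T_1,\dots,T_d$. It is Cohen--Macaulay of dimension one and degree $e$, with the initial form of $T_0$ as a parameter.

Let $U\subset C$ be the subscheme where $\lambda_I$ is a nonzero multiple of $(\log_p\chi_{\cyc}|_{I_v})_v$. This vector is defined over $k$, since up to sign it is the logarithm of the norm. None of its components is zero, so $Y_v\neq0$ on $U$ for all $v\in\Sigma$. Hence $U$ is smooth. The complement of the vertex in $\Spec\gr R'$ is $U_H$, which is smooth by Lemma \ref{incidence}. So $\Proj\gr R'$ is \'etale of degree $e$ over $E$.

The blow-up $R''=R'[\fm/T_0]$ is finite and flat over $E[[T_0]]$, with special fibre $\Proj\gr R'$. It is therefore \'etale of degree $e$. Since $R'\subset R''\subset R'[1/T_0]$, the assertion follows.
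\end{proof}

\begin{example}
Let $F$ be real quadratic. Then $Z$ is the cone over a smooth projective curve, whose degree and genus can be read from the Hilbert series.
\begin{itemize}
\item If $p$ splits and exactly one prime is irregular, the curve is a rational normal quartic.
\item If $p$ does not split and its prime is irregular, the curve is a rational normal sextic.
\item If $p$ splits and both primes are irregular, the curve has degree $16$ and genus $9$.
\end{itemize}
\end{example}

\section{Applications to the Iwasawa main conjecture}\label{selmer}

Let $\bI$ be the branch through $x$, and let $\cT=\bI^2$ with the action $\widetilde\rho$. The map $\bI\to R$ is injective and flat. In this section we assume $\psi_v\ne1$ for all $v\mid p$. The characteristic ideal of a torsion module over a normal domain is the reflexive hull of its Fitting ideal, as in \cite{OS}.

\subsection{The ordinary filtration}
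Let $v\in\Sigma$. By Proposition \ref{section}(2), $Y_v$ does not vanish identically on $Z$. So some column $y_v\in\cT$ of some $\widetilde Y_{v,i}$ has nonzero image in $(\fm/\fm^2)^2$. For $v\notin\Sigma$, let $y_v$ be the column chosen after \eqref{minors}.

By \eqref{minors}, the map
$$
\varphi_v:\cT\to\bI(\widetilde\psi_v),\qquad w\mapsto\det(y_v,w)
$$
is $G_v$-equivariant. Its kernel $F_v^+\cT$ is the ordinary filtration. Its image, which we identify with $F_v^-\cT=\cT/F_v^+\cT$, is the ideal $\fq_v$ generated by the two entries of $y_v$. We have $\fq_vR=R$ when $v\notin\Sigma$.

\begin{lemma}\label{divisorial}
Choose integers $0\le j_v\le2d_v+1$ for $v\in\Sigma$. The ideal $\prod_{v\in\Sigma}\fq_v^{j_v}R$ is reflexive and has exactly $\prod_{v\in\Sigma}(j_v+1)$ minimal generators.
\end{lemma}

\begin{proof}
Let $Q\subset B$ be the corresponding product of powers of column ideals. It is the completion of an external tensor product of the ideals in Lemma \ref{segre}(2) with a polynomial ring. So $Q$ is a maximal Cohen--Macaulay $B$-module with $\prod(j_v+1)$ minimal generators.

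By Theorem \ref{structure}, $R$ is the quotient of $B$ by a regular sequence. Hence $Q\otimes_BR$ is a maximal Cohen--Macaulay $R$-module with the same number of generators. As $R$ is normal, this module is reflexive, and in particular torsion-free. Since $QR\neq0$, the ideal $Q$ becomes the unit ideal after localizing $B$ at the kernel of $B\to R$. So the surjection $Q\otimes_BR\to QR$ has torsion kernel, and it is an isomorphism.
\end{proof}

\subsection{The Selmer group}
Put $\mathcal D=\cT^{\PD}(1)$ and $F_v^+\mathcal D=(F_v^-\cT)^{\PD}(1)$. Define
$$
\Sel=\ker\Big(H^1(G_{F,S},\mathcal D)\to\bigoplus_{v\mid p}H^1(G_v,\mathcal D/F_v^+\mathcal D)\oplus\bigoplus_{v\mid\fn}H^1(G_v,\mathcal D)\Big).
$$
Poitou--Tate duality \cite[Chapter VIII]{NSW} gives an exact sequence of finitely generated $\bI$-modules
\begin{equation}\label{PT}
H^1(G_{F,S},\cT)\to\bigoplus_{v\mid p}\frac{H^1(G_v,\cT)}{\operatorname{im}H^1(G_v,F_v^+\cT)}\to\Sel^{\PD}\to\Sha^2_S(\cT)\to0,
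\end{equation}
where $\Sha^2_S(\cT)\subset H^2(G_{F,S},\cT)$ consists of the locally trivial classes.

We use the following standard fact \cite[\S\S3.4, 4.2]{Ne}. Let $\mathcal G$ be $G_{F,S}$ or $G_v$, and let $\mathcal M$ be a finite free $\bI$-module with a continuous $\mathcal G$-action. There is a bounded complex $K$ of finite free $\bI$-modules such that
$$
H^i(\mathcal G,\mathcal M\otimes_\bI J)=H^i(K\otimes_\bI J),
$$
functorially in the finitely generated $\bI$-module $J$. If $K\otimes_\bI E$ has cohomology only in degree one, Nakayama's lemma shows that $K\otimes_\bI R$ is homotopy equivalent to a free module in degree one.

\begin{lemma}\label{presentation}
The $R$-modules
$$
P=H^1(G_{F,S},\cT)\otimes_\bI R\qquad\text{and}\qquad P_v=H^1(G_v,\bI(\widetilde\psi_v))\otimes_\bI R
$$
are free of ranks $d$ and $d_v$. Their reductions modulo $\fm$ are $H(V)$ and $H^1(G_v,E(\psi_v))$. The $\varphi_v$ induce a map $\theta:P\to\bigoplus_{v\mid p}\fq_vP_v$ with cokernel $\Sel^{\PD}\otimes_\bI R$.
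\end{lemma}

\begin{proof}
By Lemma \ref{irreducible} and Proposition \ref{generic}, the cohomology of $V_E$ over $G_{F,S}$ lies in degree one and has dimension $d$. As $\psi_v$ is nontrivial of finite order, the cohomology of $E(\psi_v)$ over $G_v$ lies in degree one and has dimension $d_v$. This proves the first two assertions. It also gives
$$
\Sha^2_S(\cT)\otimes_\bI R=0,\qquad H^1(G_v,F_v^-\cT)\otimes_\bI R=\fq_vP_v.
$$
The group $G_v$ acts on $F_v^+\cT$ through the character $\widetilde\delta\,\widetilde\psi_v^{-1}$, which lifts $\psi_v'$. Since $H^2(G_v,E(\psi'_v))=0$, Nakayama's lemma gives $H^2(G_v,F_v^+\cT)\otimes_\bI R=0$. So the local term at $v$ in \eqref{PT} becomes $\fq_vP_v$ after tensoring with $R$.
\end{proof}

Choose bases of $P$ and of the $P_v$. Let $\Theta\in R$ be the determinant of $\theta$, viewed as a map $P\to\bigoplus_vP_v$ between free modules of rank $d$.

\begin{proposition}\label{nonzero}
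Put $s=\sum_{v\in\Sigma}d_v$. Then $\Theta\in\fm^s\setminus\fm^{s+1}$.
\end{proposition}

\begin{proof}
The $s$ rows of $\theta$ that belong to primes of $\Sigma$ have entries in $\fm$. So $\Theta\in\fm^s$. Its class $\Theta^*\in\fm^s/\fm^{s+1}$ is a function on $Z\times\Aff^1$ by Theorem \ref{structure}. We find a point where $\Theta^*$ does not vanish.

Let $k_0$ be the algebraic closure of $k(H)$ in $\overline{\Q}_p$. The $k_0$-points of $Z$ are Zariski dense. So there is $z\in Z(k_0)$ at which the class of $y_v$ in $(\fm/\fm^2)^2$ takes a nonzero value $y_v(z)$ for every $v\in\Sigma$. Let $\ell_v$ be the line spanned by $y_v(z)$. It is the common image of the values of $Y_v$ at $z$, so it is defined over $k_0$. For $v\notin\Sigma$, let $y_v(z)$ be the reduction of $y_v$ modulo $\fm$. It spans the line $\ell_v$ defined in \S~\ref{hida}.

For $v\in\Sigma$, compose $\varphi_v$ with the linear form on $\fm/\fm^2$ given by $(z,0)$. The result is the map $w\mapsto\det(y_v(z),w)$ on $V_E$. By functoriality of cohomology, $\Theta^*(z,0)$ is the determinant of the map
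$$
H(V)\otimes_E\overline{\Q}_p\to\bigoplus_{v\mid p}H^1\big(G_v,\overline{\Q}_p(\psi_v)\big)
$$
induced by the maps $w\mapsto\det(y_v(z),w)$.

The kernel of this map is the intersection of $H(V)\otimes_E\overline{\Q}_p$ with $\bigoplus_vH^1(G_v,\ell_v)$. The latter is a subspace of codimension $d$ in $N(V)\otimes_k\overline{\Q}_p$, defined over $k_0$. The inductions of $V$ and $W$ have different dimensions. So Proposition \ref{generic}(2) shows that $H(V)$ is generic over $k(H)$, and hence over $k_0$. As $\dim H(V)=d$, the intersection is zero.
\end{proof}

\subsection{Proof of Main Theorem \ref{main2}}

\begin{proof}
Put $\mathcal X=\Sel^{\PD}\otimes_\bI R$. By Lemma \ref{presentation}, there is an exact sequence
$$
0\to\mathcal X\to\Big(\bigoplus_{v\mid p}P_v\Big)\Big/\theta(P)\to\bigoplus_{v\in\Sigma}(R/\fq_vR)^{d_v}\to0.
$$
By Proposition \ref{nonzero}, the middle term is torsion with characteristic ideal $(\Theta)$. Hence $\mathcal X$ is torsion over $R$, and $\Sel^{\PD}$ is torsion over $\bI$.

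Put $\fQ=\prod_{v\in\Sigma}\fq_v^{d_v}R$. By Lemma \ref{divisorial}, $\fQ$ is reflexive, so it is the characteristic ideal of the last term. Comparing lengths at the height one primes of $R$, we obtain
\begin{equation}\label{charformula}
\Char_R(\mathcal X)=\Theta\cdot\fQ^{-1}.
\end{equation}
The inverse of this ideal is isomorphic to $\fQ$, which needs exactly $\prod_{v\in\Sigma}(d_v+1)$ generators. Fitting ideals and duals commute with the flat local map $\bI_\fp\to R$, and this map preserves minimal numbers of generators. The same count therefore holds over $\bI_\fp$.
\end{proof}

\begin{remark}
Suppose that $\Sigma\ne\emptyset$.
\begin{enumerate}
\item Replacing $\bI$ by its normalization changes nothing at $\fp$. The normalization is therefore neither Gorenstein nor factorial. By Lemma \ref{divisorial}, $F_v^-\cT$ is not free at $\fp$ for $v\in\Sigma$, so the analogue of the condition (\textbf{FIL}) of \cite{OS} fails.
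\item The module $\Sha^2_S(\cT)$, which is the one bounded by an Euler system, vanishes at $\fp$. Nevertheless, \eqref{charformula} shows that the support of $\Sel^{\PD}$ contains a divisor through $x$. For a main conjecture to hold for such a family, the $p$-adic L-function must be a section of a non-free reflexive module of rank one, isomorphic to $\fQ$ after completion at $x$.
\end{enumerate}
\end{remark}

\end{document}
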